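\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ttot}{\theta_{\rm tot}}
\newcommand{\tmax}{\theta_{\rm max}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A sharp complex Rolle theorem for rational functions\\ from the Gaudin spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp analogue of the Grace--Heawood theorem for rational functions. If $f(a)=f(b)$, then the angles $\theta_j$ under which the segment $[a,b]$ is seen from the critical points of $f$ satisfy $\sum_j\theta_j+2\max_j\theta_j\geq 2\pi$. This bound is attained in every degree, and it also holds for meromorphic functions of order less than one. It yields a minimal Rolle domain for rational functions of degree $d$. For those with no critical points in the unit disc, we find the exact radius of univalence, $\tan\frac{\pi}{2d}$, and the exact bound $2(d^2-1)$ on the Schwarzian norm. We also obtain a Rolle theorem for Wronskians of any order. The proofs place a spin at each critical point and express the Schwarzian derivative as a spin correlator.
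\end{abstract}

\section{Introduction}
A real function that takes the same value at two points has a critical point between them. In the complex plane this fails, as $e^u$ shows, and one has to restrict the class of functions. A complex Rolle theorem for a given class is a statement of the form
\begin{equation}
f(a)=f(b)\,,\ \ a\neq b\qquad\Longrightarrow\qquad f\ \text{has a critical point in}\ \Theta\,.
\end{equation}
The set $\Theta$ is then called a Rolle domain.

Two things are asked of such a domain. It should depend only on $a,b$ and the degree of $f$, with no information about the other zeros or the poles. It should also be minimal, meaning that no proper closed subset of it is a Rolle domain. A closely related question is the converse one: if $f$ has no critical points in the unit disc, on how large a concentric disc must it be injective? For polynomials these questions have been studied for more than a century. In this paper we answer them for rational functions. We fix the notation before describing what is known.

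By critical points $z_1,z_2,\ldots$ of $f$ we mean the points of $\CC$ where $f$ is not locally injective, listed with multiplicity. Multiple poles are included. If $f=p_2/p_1$ and $p_1,p_2$ have no common zeros, these are the zeros of the Wronskian $W=p_1p_2'-p_1'p_2$. A rational function of degree $d$ has at most $2d-2$ of them. More generally, for an $N$-dimensional space $V$ of entire functions, $z_j$ will denote the zeros of the Wronskian $W$ of a basis of $V$.

Let $K\subset\CC$ be compact and convex. For $z\notin K$, let $\theta_K(z)\in[0,\pi)$ be the aperture of the smallest closed sector with vertex $z$ that contains $K$. For $z\in K$ put $\theta_K(z)=\pi$. This function is upper semicontinuous and is $O(1/|z|)$ at infinity. We write
\begin{equation}
\theta_j=\theta_K(z_j)\,,\qquad \ttot=\sum_j\theta_j\,,\qquad \tmax=\max_j\theta_j\,,
\end{equation}
with $\ttot=\tmax=0$ if there are no $z_j$. The Schwarzian derivative is $\Sch_f=(f''/f')'-\frac12(f''/f')^2$.

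Consider first a polynomial of degree $d$. Grace \cite{Grace} and Heawood \cite{Heawood} showed that $f(-1)=f(1)$ forces a critical point in the disc $|u|\leq\cot\frac\pi d$. The corresponding radius of univalence is $\sin\frac\pi d$, by the work of Alexander \cite{Alexander} and Kakeya \cite{Kakeya}. In terms of the angles for $K=[a,b]$, a theorem of Fekete gives $\tmax\geq\frac{\pi}{d-1}$, see \cite{RS,Sendov}. Sendov and Sendov \cite{Sendov} improved this to $\tmax\geq\frac{2\pi}d$ for $d\geq5$. Minimal Rolle domains for polynomials are discussed in \cite{Miller,Sendov}.

All these results use that $f(b)-f(a)$ is a linear functional of $f'$, and that $f'$ is determined by its zeros. For rational functions this mechanism is lost. Up to M\"obius transformations of the target, a generic set of $2d-2$ critical points is shared by a Catalan number of functions \cite{Goldberg}, and their poles are found only by solving a system of algebraic equations. The classical theory \cite{Walsh} locates the critical points when the zeros and poles are given. Univalence discs of real functions with interlacing zeros and poles were found in \cite{KST}. We know of no sharp Rolle theorem for general rational functions.

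Much more is known when all critical points are real. Eremenko and Gabrielov \cite{EG} proved that $f$ is then real up to a M\"obius transformation. Mukhin, Tarasov and Varchenko \cite{MTV} extended this to all $N$, using the relation between Wronskians and the Gaudin spin chain \cite{Gaudin,SV}. Karp and Purbhoo \cite{KP} then expressed the Pl\"ucker coordinates of $V$ as eigenvalues of explicit commuting operators. They deduced Eremenko's disconjugacy conjecture: if all $z_j$ are real, no non-zero element of $V$ has $N$ zeros on an interval free of the $z_j$. Their formula is valid for complex $z_j$ too, and Eremenko and Zhang \cite{EZ} recently used it to obtain growth estimates for holomorphic curves.

Here we show that the spin chain gives sharp information for arbitrary complex critical points. Our main result does not involve the degree.

\medskip\noindent{\it Theorem 1}: Let $f$ be a non-constant meromorphic function of order less than one, for instance a rational function. Suppose that $f(a)=f(b)$ with $a\neq b$, and let $K=[a,b]$. Then
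\begin{equation}\label{main}
\boxed{\ \ttot+2\,\tmax\geq 2\pi\,.\ }
\end{equation}
For rational $f$ of degree $d$, equality holds if and only if $f$ is a M\"obius transformation of $\big(\frac{u-c}{u-c^*}\big)^d$, where $\theta_K(c)=\frac\pi d$ and $c^*$ is the mirror image of $c$ in the line through $a$ and $b$.

\medskip\noindent{\it Theorem 2}: Let $f$ be a rational function of degree $d\geq2$.
\begin{itemize}
\item[(i)] If $f(-1)=f(1)$, then $f$ has a critical point in the union $\Theta_d$ of the two closed discs with centres $\pm i\cot\frac\pi d$ and radius $1/\sin\frac\pi d$. No proper closed subset of $\Theta_d$ has this property for all such $f$.
\item[(ii)] If $f$ has no critical points in $|u|<1$, then it is injective in $|u|<\tan\frac{\pi}{2d}$.
\item[(iii)] Under the same assumption, $(1-|u|^2)^2\,|\Sch_f(u)|\leq2(d^2-1)$ for $|u|<1$.
\end{itemize}
The constants in (ii) and (iii) are best possible.

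\medskip
For spaces of higher dimension we have the following extension of the disconjugacy theorem to non-real $z_j$.

\medskip\noindent{\it Theorem 3}: Let $V$ be a space of dimension $N\geq2$ of entire functions of order less than one, and let $K$ be compact and convex. If a non-zero $p\in V$ has at least $N$ zeros in $K$, counted with multiplicity, then $\ttot\geq\pi$. The constant $\pi$ is best possible for every $N$.

\medskip
Section~\ref{sec:spin} treats arbitrary $N$. There we turn the Karp--Purbhoo formula into an average over spin configurations, from which Theorem~3 for polynomials follows quickly. Section~\ref{sec:rolle} is devoted to $N=2$. We derive a correlation inequality for the spins and combine it with the differential equation attached to $\Sch_f$, which proves Theorems~1 and~2 for rational functions. The passage to transcendental functions is made at the end of that section.

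\section{Slater determinants as spin averages}\label{sec:spin}
In this section $V\subset\CC[u]$ has dimension $N\geq2$. We scale its basis $p_1,\ldots,p_N$ so that the Wronskian is monic,
\begin{equation}
W(u)=\det_{1\leq a,k\leq N}p_a^{(k-1)}(u)=\prod_{j=1}^n(u-z_j)\,.
\end{equation}
Zeros of elements of $V$ are detected by the normalised Slater determinant
\begin{equation}\label{defD}
D(x_1,\ldots,x_N)=\prod_{k=0}^{N-1}k!\ \times\ \frac{\det\limits_{1\leq a,b\leq N}p_a(x_b)}{\prod\limits_{a<b}(x_b-x_a)}\,.
\end{equation}
The fraction is the determinant of the divided differences of $p_a$ at $x_1,\ldots,x_k$, for $k=1,\ldots,N$. So $D$ is a polynomial with $D(u,\ldots,u)=W(u)$. It vanishes at $(x_1,\ldots,x_N)$ whenever a non-zero $p\in V$ is divisible by $\prod_b(u-x_b)$.

\subsection{The polynomial case as a model}
Take $V={\rm span}(1,f)$, where $f$ is a polynomial with monic derivative. Then
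\begin{equation}
D(x_1,x_2)=\frac{f(x_2)-f(x_1)}{x_2-x_1}=\int_0^1\prod_{j=1}^n\big[(1-t)(x_1-z_j)+t\,(x_2-z_j)\big]\,dt\,.
\end{equation}
Expanding the product, we get an average with positive weights of the terms $\prod_j(x_{\omega_j}-z_j)$, where $\omega\in\{1,2\}^n$. One can think of $\omega_j$ as a spin placed at $z_j$. An average of non-zero numbers lying in a sector of aperture less than $\pi$ cannot vanish, and Fekete's theorem follows.

For a general $V$ there is no integral to expand. We will see that the average over spins survives nevertheless, with weights supplied by an eigenvector of the Gaudin model.

\subsection{Pl\"ucker coordinates and the Bethe algebra}
For a partition $\lambda$ with at most $N$ parts, put $i_k=k-1+\lambda_{N+1-k}$ and define the Pl\"ucker coordinate
\begin{equation}
\Delta^\lambda=\det_{1\leq a,k\leq N}p_a^{(i_k)}(0)\,.
\end{equation}
The space $V$ has a basis of degrees $\nu_a+N-a$, $a=1,\ldots,N$, where $\nu$ is a partition of $n$ with at most $N$ parts. In the group algebra of the symmetric group $\mathfrak S_n$ define
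\begin{equation}
\beta^\lambda=\sum_{\substack{J\subset\{1,\ldots,n\}\\ |J|=|\lambda|}}\ \prod_{j\notin J}(-z_j)\sum_{\sigma\in\mathfrak S_J}\chi^\lambda(\sigma)\,\sigma\,,
\end{equation}
where $\chi^\lambda$ is the irreducible character. These elements commute and generate the Bethe algebra of the Gaudin model. The only fact about them that we need is the following.

\medskip\noindent{\it Theorem} (Karp and Purbhoo \cite[Theorem 1.3(v)]{KP}): There are a non-zero vector $v$ in the Specht module of shape $\nu$ and a constant $\gamma\neq0$ such that
\begin{equation}\label{KP}
\beta^\lambda v=\gamma\,\Delta^\lambda\,v\qquad\text{for all $\lambda$ with at most $N$ parts}\,.
\end{equation}

The $z_j$ here are arbitrary complex numbers and may coincide. The parameters called $z_j$ in \cite{KP} are the negatives of ours.

Since $\nu$ has at most $N$ parts, its Specht module embeds in $\mathcal H=(\CC^N)^{\otimes n}$, on which $\mathfrak S_n$ permutes the factors. We regard $v$ as a unit vector of $\mathcal H$ with the standard Hermitian product.

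\subsection{The distribution of spins}
Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$ and $dU$ the Haar probability measure on ${\sf U}(N)$. For $\omega\in\{1,\ldots,N\}^n$ set
\begin{equation}\label{defmu}
\mu(\omega)=\int dU\ \big|\langle v\,|\,Ue_{\omega_1}\otimes\cdots\otimes Ue_{\omega_n}\rangle\big|^2\,.
\end{equation}
This is a probability distribution. It is invariant under permutations of the letters $1,\ldots,N$, as one sees by multiplying $U$ by a permutation matrix. We denote the average with respect to $\mu$ by $\av{\,\cdot\,}$, and we claim that
\begin{equation}\label{average}
\boxed{\ D(x_1,\ldots,x_N)=\Big\langle\,\prod_{j=1}^n(x_{\omega_j}-z_j)\Big\rangle\,.\ }
\end{equation}

\noindent{\it Proof}: Let $s_\lambda$ be the Schur polynomial and $(N)_\lambda=\prod_{(r,s)\in\lambda}(N+s-r)$, so that $\prod_k i_k!=(N)_\lambda\prod_{k=0}^{N-1}k!$. We insert the Taylor expansions of $p_a$ in \eqref{defD} and apply the Cauchy--Binet formula. This gives
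\begin{equation}\label{Dschur}
D(x)=\sum_\lambda\frac{s_\lambda(x)}{(N)_\lambda}\,\Delta^\lambda\,.
\end{equation}
All sums over $\lambda$ in this proof run over partitions with at most $N$ parts.

Next let $X={\rm diag}(x_1,\ldots,x_N)$. The operator $\int dU\,(UXU^{-1})^{\otimes k}$ commutes with both ${\sf U}(N)$ and $\mathfrak S_k$. By Schur--Weyl duality it is a scalar on each isotypic component of $(\CC^N)^{\otimes k}$. Taking the trace shows that this scalar is $s_\lambda(x)/s_\lambda(1,\ldots,1)$. If $f^\lambda$ is the dimension of the Specht module, the projector on the component is $\frac{f^\lambda}{k!}\sum_\sigma\chi^\lambda(\sigma)\sigma$, and $s_\lambda(1,\ldots,1)=\frac{f^\lambda}{k!}(N)_\lambda$. Therefore
\begin{equation}
\int dU\,(UXU^{-1})^{\otimes k}=\sum_{|\lambda|=k}\frac{s_\lambda(x)}{(N)_\lambda}\sum_{\sigma\in\mathfrak S_k}\chi^\lambda(\sigma)\,\sigma\,.
\end{equation}
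Applying this on every subset $J$ of the sites, we obtain
\begin{equation}\label{opid}
\int dU\ \bigotimes_{j=1}^n\big(UXU^{-1}-z_j\big)=\sum_\lambda\frac{s_\lambda(x)}{(N)_\lambda}\,\beta^\lambda\,.
\end{equation}

Now take the expectation value of \eqref{opid} in $v$. The integrand on the left is diagonal in the orthonormal basis $Ue_{\omega_1}\otimes\cdots\otimes Ue_{\omega_n}$, so the left-hand side gives the average in \eqref{average}. The right-hand side gives $\gamma D(x)$, by \eqref{KP} and \eqref{Dschur}. Setting all $x_b=u$ yields $W=\gamma W$, hence $\gamma=1$. \qed

\subsection{Zeros of Wronskians}\label{sec:wronsk}
We can now prove Theorem~3 for spaces of polynomials.

\medskip\noindent{\it Proof}: If some $z_j$ lies in $K$, then $\ttot\geq\pi$ by definition. Otherwise, for each $j$ the numbers $x-z_j$ with $x\in K$ are non-zero and lie in a closed sector of aperture $\theta_j$ with vertex $0$. For $x_1,\ldots,x_N\in K$, all the products in \eqref{average} are then non-zero and lie in one closed sector of aperture $\ttot$. If $\ttot<\pi$, their average cannot vanish. But $D$ vanishes at any $N$ zeros of $p$.

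For sharpness take $V={\rm span}(1,u,\ldots,u^{N-2},p)$, where $p$ has degree $N$ and all its zeros lie in $K$. The only zero of $W$ is the centroid of the zeros of $p$, so $\ttot=\pi$. \qed

\paragraph{Discs.} For the closed unit disc, $\theta_K(z)=2\arcsin(1/|z|)$ when $|z|>1$. Hence, if $p$ has $N$ zeros in this disc, $W$ has a zero with $|z_j|\leq1/\sin\frac{\pi}{2n}$. A localisation statement of this type, proved by a limiting argument, is used in \cite{Colbrook}.

\paragraph{Counting zeros on a segment.} Let $K$ be a segment that contains no $z_j$, and let $p\in V$ have $m\geq1$ zeros on it, counted with multiplicity. We can find $\lfloor\frac{m-1}{N-1}\rfloor$ subsegments with disjoint interiors, each containing $N$ consecutive zeros. Angles are additive along $K$, so
\begin{equation}\label{count}
m\leq(N-1)\Big(1+\frac{\ttot}{\pi}\Big)\,.
\end{equation}
The bound of Voorhoeve and van der Poorten \cite{VP}, see also \cite{NY}, involves the Wronskians of all the initial parts of a basis. In \eqref{count} only the last one appears.

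\section{The Rolle theorem for rational functions}\label{sec:rolle}
From now on $N=2$, $V={\rm span}(p_1,p_2)\subset\CC[u]$ and $f=p_2/p_1$. We allow $p_1$ and $p_2$ to have common zeros, since this will be convenient in section~\ref{sec:order}. The $z_j$ are always the zeros of $W$.

Theorem~3 gives only $\tmax\geq\frac{\pi}{2d-2}$, which for large $d$ is half of the true value. To do better we use two further facts. The spins in \eqref{average} cannot be fully aligned, and $V$ is the solution space of a second-order differential equation.

\subsection{The Schwarzian derivative as a correlator}
Put $\epsilon_j=-1$ if $\omega_j=1$ and $\epsilon_j=+1$ if $\omega_j=2$. By the symmetry between the two letters, $\av{\epsilon_j}=0$. We claim that
\begin{equation}\label{schwarzian}
\boxed{\ \Sch_f(u)=-\frac32\,\bigg\langle\Big(\sum_{j=1}^n\frac{\epsilon_j}{u-z_j}\Big)^2\bigg\rangle\,,\qquad\av{\epsilon_i\epsilon_j}\leq\frac13\quad\text{for } i\neq j\,.\ }
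\end{equation}

\noindent{\it Proof}: We have $f'=W/p_1^2$ and $f(b)-f(a)=(b-a)D(a,b)/\big(p_1(a)p_1(b)\big)$. Hence
\begin{equation}\label{twopoint}
\frac{(f(b)-f(a))^2}{(b-a)^2f'(a)f'(b)}=\frac{D(a,b)^2}{W(a)W(b)}\,.
\end{equation}
Set $a=u-t$ and $b=u+t$, with $u$ generic, and write $r_j=1/(u-z_j)$. Taylor expansion of the left-hand side gives $1-\frac23\Sch_f(u)\,t^2+O(t^3)$. By \eqref{average}, the right-hand side is
\begin{equation}
\frac{\big\langle\prod_j(1+t\,\epsilon_jr_j)\big\rangle^2}{\prod_j(1-t^2r_j^2)}=1+t^2\Big(2\sum_{i<j}\av{\epsilon_i\epsilon_j}r_ir_j+\sum_jr_j^2\Big)+O(t^3)\,.
\end{equation}
The coefficient of $t^2$ equals $\langle(\sum_j\epsilon_jr_j)^2\rangle$, which proves the first statement.

For the second, let $A$ be the orthogonal projector of $\CC^2\otimes\CC^2$ on the span of $e_1\otimes e_2$ and $e_2\otimes e_1$. By \eqref{defmu}, the probability that $\epsilon_i\neq\epsilon_j$ is the expectation value in $v$ of the ${\sf U}(2)$-average of $A$, acting on the sites $i,j$. The image of $A$ is spanned by the singlet and one triplet vector. So the average acts as $1$ on the singlet and as $\frac13$ on the triplet, and the probability is at least $\frac13$. Thus $\av{\epsilon_i\epsilon_j}\leq\frac23-\frac13$. \qed

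\medskip
The first formula in \eqref{schwarzian} is a form of the known identification of the residues of $\Sch_f$ with eigenvalues of the Gaudin Hamiltonians \cite{SV,MTV}. What matters for us is that the correlations are real and bounded above even when the $z_j$ are complex.

\subsection{Two inequalities}
The first inequality is our only use of the bound on the correlations.

\medskip\noindent{\it Lemma 1}: Let $j$ run over any non-empty set of sites, and let $c_j\in\mathbb R$ and $t_j>0$. Then
\begin{equation}\label{lemma1}
3\,\Big\langle\Big(\sum_jc_j\epsilon_j\Big)^2\Big\rangle\leq\Big(\sum_jt_j+4\max_jt_j\Big)\sum_j\frac{c_j^2}{t_j}\,.
\end{equation}

\noindent{\it Proof}: Split the sites into $J_+$, where $c_j\geq0$, and $J_-$, where $c_j<0$. Put
\[
A_\pm=\sum_{j\in J_\pm}t_j+2\max_jt_j\,,\qquad B_\pm=\sum_{j\in J_\pm}\frac{c_j^2}{t_j}\,.
\]
Within each part $c_ic_j\geq0$. So \eqref{schwarzian} and the Cauchy--Schwarz inequality give
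\begin{equation}
3\,\Big\langle\Big(\sum_{j\in J_\pm}c_j\epsilon_j\Big)^2\Big\rangle\leq\Big(\sum_{j\in J_\pm}c_j\Big)^2+2\sum_{j\in J_\pm}c_j^2\leq A_\pm B_\pm\,.
\end{equation}
By the triangle inequality in $L^2(\mu)$, the left-hand side of \eqref{lemma1} is at most
\[
\big(\sqrt{A_+B_+}+\sqrt{A_-B_-}\,\big)^2\leq(A_++A_-)(B_++B_-)\,.
\]
The last expression is the right-hand side of \eqref{lemma1}. \qed

\medskip
The second one is Wirtinger's inequality written in the angular variable.

\medskip\noindent{\it Lemma 2}: Let $a<b$ be real, $z\notin\mathbb R$, $\theta=\theta_{[a,b]}(z)$ and $\phi(x)=\im\frac1{x-z}$. If $y$ is a smooth complex-valued function on $[a,b]$ with $y(a)=y(b)=0$, then
\begin{equation}\label{lemma2}
\int_a^b\phi^2|y|^2\,dx\leq\frac{\theta^2}{\pi^2-\theta^2}\int_a^b|y'|^2\,dx\,.
\end{equation}
Equality implies $y''=-\big(\pi^2/\theta^2-1\big)\phi^2y$.

\medskip\noindent{\it Proof}: We may assume $z=\xi+i\eta$ with $\eta>0$. Substitute $x=\xi+\eta\tan s$ and $y=w(s)/\cos s$. The variable $s$ runs over an interval of length $\theta$, and $w$ vanishes at its ends. With a dot denoting $d/ds$, we have
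\begin{equation}
\phi=\frac{\cos^2s}{\eta}\,,\qquad y'=\frac{\dot w\cos s+w\sin s}{\eta}\,,\qquad y''=\frac{\cos^3s}{\eta^2}\,(\ddot w+w)\,.
\end{equation}
After one integration by parts,
\begin{equation}
\int|y'|^2dx=\frac1\eta\int\big(|\dot w|^2-|w|^2\big)\,ds\,,\qquad\int\phi^2|y|^2dx=\frac1\eta\int|w|^2ds\,.
\end{equation}
It remains to apply Wirtinger's inequality $\int|\dot w|^2\geq(\pi/\theta)^2\int|w|^2$. Equality in it requires $\ddot w=-(\pi/\theta)^2w$. \qed

\subsection{The angle inequality}\label{sec:angle}
We now show that \eqref{main} holds whenever a non-zero $p\in V$ vanishes at two distinct points $a$ and $b$. For coprime $p_1,p_2$ this condition is the same as $f(a)=f(b)$, including the case where the common value is $\infty$. As in Nehari's work on univalence \cite{Nehari}, we integrate the differential equation associated with $\Sch_f$ against the conjugate of its solution.

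\medskip\noindent{\it Proof}: After an affine change of variable, $a<b$ are real. If some $z_j$ lies on $[a,b]$, then $\ttot+2\tmax\geq3\pi$, so we assume that none does. Then $y=p/\sqrt W$ is smooth on $[a,b]$, vanishes at both ends, and is not identically zero. It is a linear combination of $(f')^{-1/2}$ and $f\,(f')^{-1/2}$, hence it solves $y''=-\frac12\Sch_f\,y$. Multiplying by $\bar y$, integrating and taking the real part, we get
\begin{equation}\label{energy}
0<I\equiv\int_a^b|y'|^2dx=\frac12\int_a^b\re\Sch_f\ |y|^2dx\,.
\end{equation}

Let $\phi_j(x)=\im\frac1{x-z_j}$. The spins are real and $-\re(\zeta^2)\leq(\im\zeta)^2$ for every $\zeta\in\CC$. So \eqref{schwarzian} gives
\begin{equation}\label{rebound}
\frac12\re\Sch_f(x)\leq\frac34\,\Big\langle\Big(\sum_j\epsilon_j\phi_j(x)\Big)^2\Big\rangle\,.
\end{equation}
A real $z_j$ has $\phi_j=0$ on $[a,b]$ and $\theta_j=0$. By \eqref{energy} and \eqref{rebound}, some $z_j$ must therefore be non-real. From here on the sums run over the non-real $z_j$, for which $0<\theta_j<\pi$.

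We apply Lemma~1 at each $x$, with $c_j=\phi_j(x)$ and weights $t_j=\theta_j$, and then apply Lemma~2 to each term:
\begin{equation}\label{chain}
\begin{split}
I&\leq\Big(\frac{\ttot}4+\tmax\Big)\sum_j\frac1{\theta_j}\int_a^b\phi_j^2|y|^2dx\\
&\leq\Big(\frac{\ttot}4+\tmax\Big)\sum_j\frac{\theta_j}{\pi^2-\theta_j^2}\ I
\ \leq\ \frac{\ttot\,(\ttot/4+\tmax)}{\pi^2-\tmax^2}\ I\,.
\end{split}
\end{equation}
Dividing by $I$ and rearranging gives $\pi^2\leq(\ttot/2+\tmax)^2$. This is \eqref{main}. \qed

\paragraph{The case of equality.} Let $p_1,p_2$ be coprime, let $f$ have degree $d$, and suppose that equality holds in \eqref{main}. Then no $z_j$ lies on $[a,b]$, and every step in \eqref{chain} is an equality. Choose a non-real critical point $c$ and put $\kappa=\pi/\theta_K(c)$. By Lemma~2,
\begin{equation}
\Sch_f(u)=\frac{2(\kappa^2-1)(\im c)^2}{(u-c)^2(u-\bar c)^2}\,.
\end{equation}
This holds first at the points of $[a,b]$ where $y\neq0$, and then identically. The right-hand side is the Schwarzian derivative of $\big(\frac{u-c}{u-\bar c}\big)^\kappa$, so $f$ is a M\"obius transformation of this function. As $f$ is rational of degree $d$, we get $\kappa=d$.

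Conversely, let $\theta_K(c)=\pi/d$. As $x$ goes from $a$ to $b$, the ratio $\frac{x-c}{x-\bar c}$ moves along the unit circle through the angle $2\pi/d$, so its $d$-th power takes equal values at the two ends. That power has $2d-2$ critical points, each with angle $\pi/d$. Hence $\ttot+2\tmax=2\pi$. This completes the proof of Theorem~1 for rational functions.

\subsection{Rolle domain and radius of univalence}
Here we prove Theorem~2. A rational function of degree $d$ has $\ttot\leq(2d-2)\tmax$, so \eqref{main} gives
\begin{equation}\label{pioverd}
\boxed{\ f(a)=f(b)\,,\ \ a\neq b\quad\Longrightarrow\quad\tmax\geq\frac\pi d\,.\ }
\end{equation}

\paragraph{The Rolle domain.} By the inscribed angle theorem, $\Theta_d$ is exactly the set of points from which $[-1,1]$ is seen under an angle at least $\pi/d$. So the first statement of (i) is \eqref{pioverd}.

To prove minimality put $\zeta(u)=\frac{u+1}{u-1}$, so that $\theta_K(u)=|\arg\zeta(u)|$ for $u\neq\pm1$. Take $c\in\Theta_d\setminus\{\pm1\}$ with $\arg\zeta(c)\notin\frac\pi d\mathbb Z$. There is a $d$-th root of unity $\rho\neq1$ with $0<|\arg(\rho\,\zeta(c))|<\pi/d$. Define $c'\in\CC$ by $\zeta(c')=\rho\,\zeta(c)$. Then $c'\notin\Theta_d$, and $f(u)=\big(\frac{u-c}{u-c'}\big)^d$ satisfies
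\begin{equation}
\frac{f(-1)}{f(1)}=\Big(\frac{\zeta(c)}{\zeta(c')}\Big)^d=1\,.
\end{equation}
The only critical points of $f$ are $c$ and $c'$. So every Rolle domain contained in $\Theta_d$ contains $c$. Such points $c$ are dense in $\Theta_d$, which proves (i).

\paragraph{The radius of univalence.} The set $\Theta_d$ lies in the disc of radius $\cot\frac\pi d+1/\sin\frac\pi d=\cot\frac\pi{2d}$ about the origin. By scaling, if $f(-r)=f(r)$ with $r>0$, then $f$ has a critical point with $|z|\leq r\cot\frac\pi{2d}$.

Now suppose that $f$ has no critical points in the unit disc, and that $f(a)=f(b)$ for distinct $a,b$ of modulus less than $\tan\frac\pi{2d}$. Choose an automorphism of the unit disc that sends $-r,r$ to $a,b$, for some $r>0$. It preserves hyperbolic distances, so the triangle inequality gives $r<\tan\frac\pi{2d}$. The composition of $f$ with this automorphism has degree $d$ and no critical points in the unit disc. Yet it must have one with $|z|\leq r\cot\frac\pi{2d}<1$. This contradiction proves (ii). The radius cannot be increased, since
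\begin{equation}\label{extremal}
f_0(u)=\Big(\frac{1+u}{1-u}\Big)^d
\end{equation}
has critical points only at $\pm1$ and takes the value $-1$ at both points $\pm i\tan\frac\pi{2d}$.

\paragraph{The Schwarzian norm.} Fix $u\notin\{z_j\}$, put $r_j=1/(u-z_j)$, and choose $\alpha$ with $|\alpha|=1$ and $\alpha^2\Sch_f(u)=|\Sch_f(u)|$. As in \eqref{rebound}, $|\Sch_f(u)|\leq\frac32\langle(\sum_jc_j\epsilon_j)^2\rangle$ with $c_j=\im(\alpha r_j)$. Lemma~1 with $t_j=|r_j|$ then gives
\begin{equation}
|\Sch_f(u)|\leq\frac12\Big(\sum_j|r_j|+4\max_j|r_j|\Big)\sum_j|r_j|\,.
\end{equation}
If $u=0$ and all $|z_j|\geq1$, the right-hand side is at most $\frac12(2d+2)(2d-2)=2(d^2-1)$. The quantity $(1-|u|^2)^2|\Sch_f(u)|$ is invariant under automorphisms of the disc, so (iii) follows at every point. The function \eqref{extremal} has $\Sch_{f_0}=2(1-d^2)/(1-u^2)^2$ and attains the bound on the real diameter.

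\subsection{Functions of order less than one}\label{sec:order}
It remains to prove Theorems~1 and~3 in the transcendental case. A meromorphic function of order less than one is a quotient of two entire functions of order less than one with no common zeros. So in both theorems we are given an $N$-dimensional space $V$ of such entire functions, and a non-zero $p\in V$ of the form $p=g_1\prod_{b=1}^N(u-x_b)$, with $x_b\in K$ and $g_1$ entire. In Theorem~1, $N=2$ and $\{x_1,x_2\}=\{a,b\}$. As the degree does not enter either inequality, we can approximate by polynomials.

\medskip\noindent{\it Proof}: Complete $p$ to a basis $p,g_2,\ldots,g_N$ of $V$. Replace $g_1,\ldots,g_N$ by their Taylor polynomials of degree $k$, and call the resulting space $V_k$ and Wronskian $W_k$. Then $W_k\to W\not\equiv0$ locally uniformly. For large $k$ the space $V_k$ is therefore $N$-dimensional, and it contains a non-zero polynomial divisible by $\prod_b(u-x_b)$. So sections~\ref{sec:wronsk} and~\ref{sec:angle} apply to $V_k$.

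We need to control the distant zeros of $W_k$. By Cauchy's estimates, any Taylor polynomial of $g_i$ is bounded on $|u|\leq R$ by $2\max_{|u|=2R}|g_i|$. Hence there are $\delta\in(0,1)$ and $C$, independent of $k$, with $|W_k(u)|\leq C\exp(C|u|^\delta)$. Apply Jensen's formula centred at a point where $W\neq0$. It shows that, for large $k$ and all $R\geq1$, the polynomial $W_k$ has at most $C'R^\delta$ zeros in $|u|\leq R$. Since $\theta_K(z)=O(1/|z|)$, summation over dyadic annuli gives
\begin{equation}
\sum_{W_k(z)=0\,,\ |z|>R}\theta_K(z)\leq C''R^{\delta-1}\,,
\end{equation}
where $C'$ and $C''$ do not depend on $k$ or $R$.

Choose $R$ so that $W$ has no zeros on $|u|=R$. By Hurwitz's theorem, the zeros of $W_k$ in $|u|<R$ converge to those of $W$, with multiplicities. As $\theta_K$ is upper semicontinuous,
\begin{equation}
\limsup_{k\to\infty}\ttot(V_k)\leq\ttot(V)+C''R^{\delta-1}\,,
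\end{equation}
and the same holds for $\tmax$. Letting $R\to\infty$ transfers both inequalities from $V_k$ to $V$. \qed

\medskip
The restriction on the order cannot be relaxed to include order one, because $e^u$ is periodic and has no critical points.

\section{Conclusions and final remarks}
We have determined how close the critical points of a rational function must come to two points where it takes the same value. The answer is the inequality $\ttot+2\tmax\geq2\pi$, whose extremal functions are the power maps. In degree $d$ it produces the minimal Rolle domain $\Theta_d$. It also shows that the polynomial constants $\cot\frac\pi d$ of Grace and Heawood and $\sin\frac\pi d$ of Alexander and Kakeya are replaced by $\cot\frac\pi{2d}$ and $\tan\frac\pi{2d}$.

The only input beyond classical analysis and Schur--Weyl duality is the eigenvalue formula \eqref{KP}. We never had to find the eigenvector $v$ or the poles of $f$. It was enough that $v$ defines a probability distribution on spins with pair correlations at most $\frac13$.

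Our bound is sharp for rational functions, but it does not recover the best result for polynomials. A polynomial of degree $d$ has $d-1$ critical points in $\CC$, so \eqref{main} gives $\tmax\geq\frac{2\pi}{d+1}$. For $d>3$ this is stronger than Fekete's theorem, while it falls slightly short of the value $\frac{2\pi}d$ of \cite{Sendov}.

Two questions about higher $N$ are left open. The first concerns the nearest zero of the Wronskian. Let $V$ have codimension $M$ in the space of polynomials of degree at most $N+M-1$, and let a non-zero element of $V$ have $N$ zeros on a segment. Theorem~3 gives $\tmax\geq\frac\pi{NM}$, and one may ask whether in fact $\tmax\geq\frac\pi{M+1}$. For $M=1$ this follows from Grace's apolarity theorem, and for $N=2$ it follows from section~\ref{sec:angle}. Our proof does not extend to other cases, because it relies on the differential equation being of second order.

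The second question is whether \eqref{count} can be improved to $m\leq N-1+\ttot/\pi$. The two bounds agree for $N=2$. For larger $N$ one would need to use the vanishing of $D$ on many overlapping sets of zeros at once.

\end{document}
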